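# Optimal Blind Steering on an Anderson Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many local projective measurements are needed to carry a particle across an Anderson-localized chain of $L$ sites, when only the readout at the target may be used. Measurements at random sites move the particle diffusively, at a cost of order $L^3$. We prove that the optimal exponent is 2. Every protocol needs order $L^2$ measurements, and suitably timed protocols reach the target after $L^{2+o(1)}$ measurements on average. For a fixed success probability, $O(L^2)$ measurements suffice. We also identify when the cubic law does hold: for random sites, for any sequence of sites if the timing is randomized (up to logarithms), and for any protocol if the initial site is unknown.

## I. Introduction

A particle in a disordered chain does not propagate [1]. Measurements and dephasing release it, and the resulting motion is diffusive in the models studied in Refs. [2–4]. Measurements can also be used deliberately, to steer a system towards a chosen state [5].

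Pöpperl, Gornyi and Gefen [6] brought these two themes together. They found that single-site occupation measurements at random positions make a localized wave packet perform a random walk. They then compared two ways of steering the packet across the chain. An *adaptive* protocol, which uses all readouts, needs $O(L)$ measurements. Their best *blind* protocol, which uses only the readout at the target, relies on diffusion and needs about $L^3$. These conclusions rest on simulations and a classical toy model. We know of no faster blind protocol for this system, and of no lower bound.

There are reasons to expect $L^3$ to be optimal. A measurement with discarded outcome is a local mixing operation, and moving classical mass over a distance $L$ by local splitting moves takes order $L^3$ moves [7]. On the other hand, a quantum state can be dragged by slowly varying projectors [8,9], at a cost quadratic in the length of the path [10]. Frequent site measurements can also direct hopping on a lattice [11]. Two obstacles separate these ideas from the present problem. The projectors here are fixed, and random detunings spoil the hopping. Moreover, dragging sometimes loses the particle, and a lost particle is expensive to recover.

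We overcome both obstacles and determine the optimal exponent. The main new tool is an operation that moves the particle between two sites while protecting the sites in between. It lets us transport a nested family of intervals, each of which catches the errors of the previous one.

As in Ref. [6], the cost is the number of measurements. Our fast protocols use knowledge of the potential and precisely chosen, very long waiting times. We claim no bound on their duration.

Section II defines the model, and Sec. III states the results. Lower bounds are derived in Sec. IV, and the protocols are constructed in Sec. V. Section VI treats random measurement sites through an exact random walk. Section VII concludes.

## II. Hamiltonian and Measurement Protocol

We use the open chain of Ref. [6],

$$H=\sum_{x=1}^{L-1}\big(|x\rangle\langle x+1|+\text{h.c.}\big)+\sum_{x=1}^{L}V_x|x\rangle\langle x| .\tag{1}$$

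The $V_x$ are independent centered Gaussians with standard deviation $W/\sqrt3$, for any $W>0$. We write $E_\alpha$ and $\phi_\alpha$ for the eigenvalues and real normalized eigenfunctions, and set $B=2+\max_x|V_x|\ge\|H\|$.

In step $n$ the particle evolves for a time $t_n\geq 0$, and then the occupation $P_{x_n}=|x_n\rangle\langle x_n|$ is measured. The outcome is a "click" or a "no-click". Averaged over outcomes, a measurement of the projector $P_v$ on a unit vector $v$ acts as

$$\rho\mapsto P_v\rho P_v+(1-P_v)\rho(1-P_v)=\tfrac12\big[\rho+(1-2P_v)\rho(1-2P_v)\big].\tag{2}$$

A run ends at the first click at site $L$. A blind protocol ignores all other readouts, so it is a schedule $(t_n,x_n)$ fixed in advance. The schedule may be random and may depend on the potential.

We denote probabilities at fixed disorder by $\mathbb P$. The averages are:

- $\langle\cdot\rangle_{\rm o}$, over outcomes and schedules at fixed disorder;
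- $\langle\cdot\rangle_{\rm d}$, over disorder;
- $\langle\cdot\rangle$, over both.

Positive constants $c,C,\mu$ are independent of $L$, and $L$ is taken large. Localization enters only through the Kunz–Souillard bound [12],

$$Q(x,y):=\sum_\alpha|\phi_\alpha(x)\phi_\alpha(y)|,\qquad \langle Q(x,y)\rangle_{\rm d}\le Ce^{-\mu|x-y|}.\tag{3}$$

The Appendix gives its proof for Gaussian disorder.

## III. Steering Time and Main Results

The *steering time* $T$ is the number of measurements up to and including the first click at site $L$. The particle starts at site 1 unless stated otherwise.

**Theorem 1 (optimal blind steering).**

(a) Every blind protocol satisfies $\langle\mathbb P(T\le N)\rangle_{\rm d}\le C\sqrt N/L$ for all $N\ge1$. In particular, $\langle T\rangle\ge cL^2$.

(b) For every $\eta>0$ there is a blind protocol with $\langle T\rangle\le C_\eta L^{2+\eta}$.

(c) For every $\varepsilon\in(0,1)$ there is a blind schedule of $N_\varepsilon$ measurements with $\mathbb P(T\le N_\varepsilon)\ge1-\varepsilon$ and $\langle N_\varepsilon\rangle_{\rm d}\le CL^2/\varepsilon$.

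In (b) and (c), all waiting times can be positive integer multiples of any prescribed $\Delta t>0$.

To isolate the role of timing, we call a protocol *dephased* if each measurement is preceded by an independent waiting time, uniform on $[0,t]$, in the limit $t\to\infty$. The sites may be chosen arbitrarily, but independently of these waiting times.

**Theorem 2 (range of the cubic law).**

(a) Let the sites be independent and uniform. For any i.i.d. waiting times, including the fixed interval of Ref. [6], $\langle T\rangle\ge cL^3$. For exponential waiting times of fixed mean, also $\langle T\rangle\le CL^3$, from any initial state.

(b) Every dephased blind protocol has $\langle T\rangle\ge cL^3/\ln^4L$.

(c) If the initial site is uniformly distributed and unknown, every blind protocol has $\langle T\rangle\ge cL^3$.

## IV. Limits of Measurement-Induced Delocalization

For lower bounds we may condition on the choice of sites and, in Sec. IV A, on the waiting times. Let $\rho_n$ be the outcome-averaged state of the runs that survive $n$ steps, so that $\operatorname{tr}\rho_n=\mathbb P(T>n)$. A measurement at $L$ acts by Eq. (2), followed by removal of the click term $\langle L|\rho|L\rangle P_L$.

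### A. Arbitrary timing

We construct a distance to the target that is conserved between measurements. We then show that changing it costs purity, in the spirit of purity speed limits [13].

The matrix $K(x,y)=\sum_\alpha\phi_\alpha(x)^2\phi_\alpha(y)^2$ is stochastic, and $K\le Q$. For the bond $j$ between sites $j$ and $j+1$, define

$$g_{xj}=\Big[\sum_{y:\ j\text{ separates }x,y}K(x,y)\Big]^{1/2},\qquad Z_j=1+\sum_xg_{xj}\,e^{\mu|x-j|/4}.$$

Equation (3) gives $\langle g_{xj}\rangle_{\rm d}\le Ce^{-\mu|x-j|/2}$, hence $\langle Z_j\rangle_{\rm d}\le C$. Put

$$F(x)=\sum_{j=x}^{L-1}\frac1{Z_j},\qquad \ell=F(1)\le L,\qquad A=\sum_\alpha\langle\phi_\alpha|F|\phi_\alpha\rangle\,|\phi_\alpha\rangle\langle\phi_\alpha| .$$

Then $[A,H]=0$ and $0\le A\le\ell$. The inequalities of Jensen and Minkowski give

$$\big\|(A-F(x))|x\rangle\big\|\le\Big[\sum_yK(x,y)\big(F(y)-F(x)\big)^2\Big]^{1/2}\le\sum_j\frac{g_{xj}}{Z_j}\le\sigma,\tag{4}$$

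where $\sigma=\sum_{j\in\mathbb Z}e^{-\mu|j|/4}$ does not depend on the sample.

A measurement at $x$ subtracts from $\rho$ the off-diagonal part

$$X=P_x\rho(1-P_x)+\text{h.c.}$$

This lowers $\operatorname{tr}\rho^2$ by exactly $\|X\|_2^2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. By Eq. (4), it changes $\operatorname{tr}A\rho$ by at most $\sqrt2\,\sigma\|X\|_2$.

Removing click terms at the target can only lower $\operatorname{tr}\rho^2$. Since $F(L)=0$, these removals lower $\operatorname{tr}A\rho$ by at most $\sigma$ in total. Summing over $N$ steps with the Cauchy–Schwarz inequality, we obtain

$$\ell\,\mathbb P(T>N)\ge\operatorname{tr}A\rho_N\ge\operatorname{tr}A\rho_0-\sigma-\sigma\sqrt{2N\operatorname{tr}\rho_0^2}.\tag{5}$$

For $\rho_0=P_1$ we have $\operatorname{tr}A\rho_0\ge\ell-\sigma$, so

$$\mathbb P(T\le N)\le\sigma(2+\sqrt{2N})/\ell .$$

Moreover $1/\ell\le(L-1)^{-2}\sum_jZ_j$, which gives $\langle1/\ell\rangle_{\rm d}\le C/L$. This proves Theorem 1(a).

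For $\rho_0=\mathbb 1/L$ we have $\operatorname{tr}\rho_0^2=1/L$ and $\operatorname{tr}A\rho_0=L^{-1}\sum_jj/Z_j$. The disorder average of the latter is at least $cL$, by Jensen's inequality. Equation (5) then gives $\langle\mathbb P(T>N)\rangle_{\rm d}\ge c/2$ for $N\le c'L^3$. This proves Theorem 2(c).

### B. Dephased protocols

In a dephased protocol the state before each measurement is diagonal in the eigenbasis, with populations $p_\alpha$. The problem thus resembles classical averaging on a graph [14].

For a measurement at $x$, put

$$w_\alpha=\phi_\alpha(x)^2,\qquad \bar p=\sum_\alpha w_\alpha p_\alpha,\qquad m=\sum_\alpha w_\alpha|p_\alpha-\bar p|,$$

and define $p_\alpha(s)=p_\alpha-sw_\alpha(p_\alpha-\bar p)$. Equation (2) sends $p$ to $p(2)$. We first bound the sum of $m$ over all steps.

The map $p\mapsto p(4)$ is doubly stochastic, because its diagonal entries are $(1-2w_\alpha)^2$ and its other entries are $4w_\alpha w_\beta$. Also $p(2)=\frac23p(1)+\frac13p(4)$. Hence any symmetric convex function of $p$ drops in one step by at least two thirds of its drop from $p$ to $p(1)$. We apply this to

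$$S_j=\text{sum of the }j\text{ largest }p_\alpha,\qquad \Psi=\sum_\alpha(p_\alpha+\lambda)\ln(1+p_\alpha/\lambda),$$

with $\lambda>0$. These functions are nonnegative and increasing in each entry. They therefore never grow, even when a click term is removed. Initially $S_j\le1$ and $\Psi\le1+\ln(1+1/\lambda)$.

*Steps with $\bar p>\lambda$.* Let $j\le1/\lambda$ be the number of entries exceeding $\bar p$. No entry crosses $\bar p$ between $p$ and $p(1)$, so $S_j$ drops there by $m/2$. In the full step it drops by at least $m/3$. These steps contribute at most $3/\lambda$ to $\sum m$.

*Steps with $\bar p\le\lambda$.* Convexity and Pinsker's inequality show that $\Psi$ drops between $p$ and $p(1)$ by at least $m^2/[2(\bar p+\lambda)]$. In the full step it drops by at least $m^2/(6\lambda)$. These steps contribute at most $\{6N\lambda[1+\ln(1+1/\lambda)]\}^{1/2}$.

Choosing $\lambda=(N\ln L)^{-1/3}$, we find for $N\le L^3$

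$$\sum_{n\le N}m_n\le C(N\ln L)^{1/3}.\tag{6}$$

Now let $x_\alpha=\sum_yy\,\phi_\alpha(y)^2$. By Jensen's inequality and Eq. (3), the quantity $\sum_\alpha\phi_\alpha(x)^2e^{\mu|x_\alpha-x|/2}$ has bounded disorder average. With probability at least $1-C/L$ it is therefore at most $L^2$ for every $x$. On this event, the eigenstates with $|x_\alpha-x|>D:=(14/\mu)\ln L$ have total weight at most $L^{-5}$ at $x$.

The quantity $Y=\sum_\alpha(L-x_\alpha)p_\alpha$ starts at $L-O(D)$. A measurement changes it by at most $2Dm+2L^{-4}$, and all removals together lower it by at most $D+1$. Consequently

$$L\,\mathbb P(T>N)\ge Y_N\ge L-CD\,(N\ln L)^{1/3}.$$

Thus $\mathbb P(T>N)\ge1/2$ for $N\le cL^3/\ln^4L$, which proves Theorem 2(b).

## V. Steering with Measurements

The constructions in this section work for almost every potential and do not use localization. An unplanned click at the target only ends a run earlier, so we analyze each schedule as if it were never interrupted.

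### A. Accessible measurements

**Lemma 1.** Fix $\Delta t>0$. For almost every potential and every real function $f$, the unitary $e^{-if(H)}$ can be approximated arbitrarily well by $e^{-iHn\Delta t}$ with integers $n\ge1$.

*Proof.* By Kronecker's theorem it suffices that $2\pi/\Delta t,E_1,\dots,E_L$ are rationally independent. Fix integers $n_\alpha$, not all zero, and $a\in(2\pi/\Delta t)\mathbb Z$. The product over all permutations

$$\prod_\pi\Big(\sum_\alpha n_\alpha E_{\pi(\alpha)}-a\Big)$$

is a symmetric polynomial in the eigenvalues, hence a polynomial in $V$. It is not identically zero: for $V=sV'$ with generic $V'$, the eigenvalues are $sV'_x+O(1)$, and every factor diverges as $s\to\infty$. Its zero set therefore has measure zero. There are only countably many choices of $n_\alpha$ and $a$. ∎

In a finite schedule we may thus treat every $e^{-if(H)}$ as available, with arbitrarily small total error. In particular, we can measure any *accessible* vector $v=e^{-if(H)}|y\rangle$. To do so we apply $e^{if(H)}$, measure site $y$, and apply $e^{-if(H)}$. This costs one measurement.

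The next lemma shows that an accessible vector can have any prescribed small amplitudes on a block of sites, while remaining almost local.

**Lemma 2.** Let $\Lambda$ be an interval of $b$ sites, with projector $\Pi$, and let $y$ be a site at distance $4b$ from $\Lambda$. For an integer $r\ge1$, let $\Omega\supset\Lambda$ be the set of sites within distance $5br$ of $y$. There is an exponent $p$, depending only on $b$, with the following property.

If $0<\delta\le(2B)^{-p}$ and $u$ is a vector supported in $\Lambda$ with $\|u\|\le\delta^4$, there are an accessible vector $v$ and a unit vector $\hat v$ supported in $\Omega$ such that

$$\Pi v=\Pi\hat v=u,\qquad\|v-\hat v\|\le2\delta^{r/2}.\tag{7}$$

*Proof.* Label the sites of $\Lambda$ as $x_0,\dots,x_{b-1}$, with $|x_i-y|=4b+i$. The element $\langle x|H^n|y\rangle$ is zero for $n<|x-y|$ and equals one for $n=|x-y|$. The matrix

$$\Theta_{ij}=\langle x_i|H^{4b+j}|y\rangle,\qquad 0\le i,j<b,$$

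is therefore triangular with unit diagonal. For $\zeta\in\mathbb C^b$ set

$$f(H)=\delta H^b+G(\zeta),\qquad G(\zeta)=\sum_{j=0}^{b-1}\Big[\frac{\operatorname{Re}\zeta_j}{\delta}H^{3b+j}+\operatorname{Im}\zeta_j\,H^{4b+j}\Big].$$

We must solve $\Phi(\zeta):=\Pi e^{-if(H)}|y\rangle=u$. For a suitable $M=(2B)^{p'}$, with $p'\geq1$ depending only on $b$, and for all $\delta\le1$,

$$\|\Theta^{-1}\|\le M,\qquad\|H^b\|\le M,\qquad\|G(\zeta)\|\le M\|\zeta\|/\delta,$$

$$\|\Phi(0)\|\le M\delta^4,\qquad\big\|-i\Pi e^{-i\delta H^b}G(\zeta)|y\rangle+\Theta\zeta\big\|\le M\delta\|\zeta\| .\tag{8}$$

The bound on $\Phi(0)$ holds because the Taylor terms of $e^{-i\delta H^b}$ up to third order do not reach $\Lambda$. For the last bound, expand $e^{-i\delta H^b}$ to first order and use $\Pi H^{3b+j}|y\rangle=0$. The real part of $\zeta$ then contributes $-\Theta\operatorname{Re}\zeta$, and the imaginary part contributes $-i\Theta\operatorname{Im}\zeta$.

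On the ball $\|\zeta\|\le\delta^3$ we have $\|G\|\le M\delta^2$. All the operators involved commute, so $e^{-iG}-1+iG$ is Lipschitz in $\zeta$ with constant $M^2\delta$. Hence

$$\Phi(\zeta)=\Phi(0)-\Theta\zeta+\mathcal R(\zeta),\qquad \mathcal R(0)=0,\qquad\operatorname{Lip}\mathcal R\le2M^2\delta .$$

Take $\delta\le1/(4M^3)$, which fixes $p$. The map

$$\zeta\mapsto\Theta^{-1}[\Phi(0)-u+\mathcal R(\zeta)]$$

has Lipschitz constant at most $1/2$, and it sends $0$ to a point of norm at most $\delta^3/2$. It has a fixed point in the ball, and this fixed point solves $\Phi(\zeta)=u$.

Finally, $f$ has degree below $5b$, and $\|f(H)\|\le2M\delta\le\delta^{1/2}$. The Taylor terms of $v=e^{-if(H)}|y\rangle$ up to order $r$ are supported in $\Omega$. The part of $v$ outside $\Omega$ thus has norm at most $\delta^{r/2}$. To obtain $\hat v$, delete this part and rescale the part in $\Omega\setminus\Lambda$ to restore the norm. ∎

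By Eq. (2), replacing one measurement of $v$ by a measurement of $\hat v$ changes any later probability by at most $4\delta^{r/2}$. We call a schedule *truncated* when all these replacements have been made.

### B. Transfer across protected sites

**Lemma 3.** In the setting of Lemma 2, let $z,z'$ be distinct sites of $\Lambda$, and let $n=\lceil20/(\varepsilon\delta^8)\rceil$ with $0<\varepsilon<1$. There is a schedule of at most $n|\Omega|$ measurements whose truncated version maps site states to mixtures of site states, as follows.

1. A particle in $\Lambda\setminus\{z,z'\}$, or outside $\Omega$, does not move.
2. A particle in $\Sigma=(\Omega\setminus\Lambda)\cup\{z,z'\}$ stays in $\Sigma$.
3. A particle at $z$ moves to $z'$ with probability at least $1-\varepsilon$.

*Proof.* Put $h=\pi/(2n)$ and $\gamma=\delta^8/2$, so that $h\le\gamma$. Define

$$a_\theta=\cos\theta\,|z\rangle+\sin\theta\,|z'\rangle,\qquad a'_\theta=\partial_\theta a_\theta,\qquad u_\theta=\sqrt\gamma\,\Big(\frac h\gamma\,a_\theta-a'_\theta\Big).$$

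Then $\|u_\theta\|\le\delta^4$. For $\theta=0,h,\dots,(n-1)h$, measure the vector that Lemma 2 assigns to $u_\theta$, and then every site of $\Omega\setminus\Lambda$. At the end, measure $z$ and $z'$.

All vectors measured in the truncated schedule are supported in $\Sigma$, and the schedule ends with a measurement of every site of $\Sigma$. This gives the site-diagonal output and properties 1 and 2.

On vectors supported in $\Lambda$, a round without clicks acts as the contraction $1-|u_\theta\rangle\langle u_\theta|$. We have

$$\big(1-|u_\theta\rangle\langle u_\theta|\big)a_\theta=(1-h^2/\gamma)\,a_\theta+h\,a'_\theta ,$$

which differs from $a_{\theta+h}$ by at most $2h^2/\gamma$. After $n$ rounds, the unnormalized no-click state is within $2nh^2/\gamma\le\varepsilon/2$ of $|z'\rangle$. This branch alone gives property 3. ∎

### C. Mean steering time

Dragging the particle with failure probability $\varepsilon$ will cost $L^2/\varepsilon$ measurements (Sec. V D). Recovering a lost particle costs $L^3$. Balancing $L^2/\varepsilon$ against $\varepsilon L^3$ would give only $L^{5/2}$. To do better, we carry the errors along with the particle.

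Fix $\eta\in(0,1)$. In this subsection, constants may depend on $\eta$. Set

$$k=\lceil1/\eta\rceil,\qquad r=\lceil18+6/\eta\rceil,$$

and define radii by

$$R_1=0,\qquad b_j=2R_j+2,\qquad R_{j+1}=10\,r\,b_j .$$

These numbers do not depend on $L$. We use the nested intervals

$$I_j(x)=[x-R_j,\,x+R_j]\cap[1,L],\qquad j=1,\dots,k+1.$$

All transfers use the parameters

$$\varepsilon=L^{-1-\eta},\qquad\delta=L^{-\eta}(2B)^{-p},$$

where $p$ is the largest exponent that Lemma 2 requires for the block sizes $b_1,\dots,b_k$ and $2R_{k+1}+1$.

**Transport.** The common center $x$ advances from 1 to $L-R_{k+1}$. To advance it by one site, we shift the intervals in the order $j=1,\dots,k$. The shift of $I_j$ is the transfer of Lemma 3 with

$$z=x-R_j,\qquad z'=x+R_j+1,\qquad\Lambda=[z,z'],\qquad y=z'+4b_j .$$

If $z<1$, the interval merely gains a site, and no operation is performed. The choice of radii ensures that $\Omega\subset I_{j+1}(x)$. It also ensures that the smaller intervals, which have already been shifted, lie strictly between $z$ and $z'$.

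Consider first the truncated schedule, in which the position of the particle is a Markov chain. Define its *level* as the least $j\le k$ for which it lies in the current $I_j$, or as $k+1$ if there is none. The initial level is 1. During a shift of $I_j$ there are four cases.

- A particle strictly between $z$ and $z'$ stays in place and keeps its level.
- A particle outside $\Omega$ does the same.
- A particle in $\Sigma\setminus\{z\}$ has level $j+1$. It stays in $\Sigma\subset I_{j+1}(x)$, so its level cannot rise.
- A particle at $z$ has level $j$. With probability at least $1-\varepsilon$ it reaches $z'$ and keeps this level. Otherwise it stays in $\Sigma$, and its level becomes $j+1$.

In each of at most $kL$ shifts, the level therefore rises with conditional probability at most $\varepsilon$, and then only by one. Ending outside $I_k$ requires $k$ rises. Its probability is at most

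$$\binom{kL}{k}\varepsilon^k\le(eL\varepsilon)^k\le e^k/L .\tag{9}$$

**Delivery.** The final interval $I_k$ lies in $\Lambda\setminus\{L\}$, where now $\Lambda=[L-2R_{k+1},L]$. For each $z\in\Lambda\setminus\{L\}$ in turn, we transfer $z$ to $z'=L$. We use this fixed block and place $y$ on its left.

By property 1 of Lemma 3, a particle in $I_k$ stays in place until its own turn. It is then detected at $L$ with probability at least $1-\varepsilon$.

**Total cost.** There are $O(L)$ transfers, each with $n\le CL^{1+\eta}\delta^{-8}$ rounds. The number of measurements is at most $CB^{8p}L^{2+9\eta}$. Passing from the truncated schedule to the actual one changes the detection probability by at most

$$CLn\,\delta^{r/2}\le CL^{2+\eta}\delta^{r/2-8}\le C/L .$$

Together with Eq. (9) and Lemma 1, this bounds the probability of no detection by $C/L$.

If no detection has occurred, we switch to random sites. By Eq. (13) below, the remaining mean cost is at most $CB^6L^3$, whatever the state.

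This last stage can also be placed on the grid $\Delta t$. By Markov's inequality, a schedule three times as long as that bound detects any state with probability at least $2/3$. Lemma 1 lets us approximate it while keeping this probability above $1/2$, and we repeat the approximating schedule until detection.

For almost every potential we have thus shown

$$\langle T\rangle_{\rm o}\le CB^{8p}L^{2+9\eta}+CB^6L^2 .\tag{10}$$

Every fixed moment of $B$ is bounded by a power of $\ln L$. Averaging over disorder and renaming $\eta$ proves Theorem 1(b).

### D. Fixed success probability

A simpler schedule removes the factor $L^\eta$ when the failure probability is fixed. It uses Zeno confinement to two sites [11], with a projected generator in the spirit of Ref. [15].

For $2\le x\le L-3$, let $P=P_x+P_{x+2}$ and $G_x=(H-V_x)(H-V_{x+2})$. Direct multiplication gives

$$PG_xP=2P+|x\rangle\langle x+2|+|x+2\rangle\langle x| ,$$

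so the detuning cancels exactly. Apply $e^{-i\tau G_x}$ with $\tau=\pi/(2n)$. Then measure those of the sites $x-2,\ x-1,\ x+1,\ x+3,\ x+4$ that belong to the chain. Repeat this round $n$ times.

The measured sites include all other sites that $G_x$ couples to $x$ or $x+2$. On the range of $P$, a no-click round therefore differs from $e^{-i\tau PG_xP}$ by at most $\tau^2(\|G_x^2P\|+9)/2$. Up to a phase, the $n$ rounds send $|x\rangle$ to $|x+2\rangle$ with amplitude error at most $e_x/n$, where

$$e_x=2\big(\|G_x^2P\|+9\big),\qquad\langle e_x\rangle_{\rm d}\le C .$$

We chain these hops from site 2 or 3, according to parity, up to site $L-1$. With $n=\lceil8\sum_xe_x/\varepsilon\rceil$, the failure probability is at most $\varepsilon/4$. The disorder-averaged number of measurements is at most $CL^2/\varepsilon$.

The first move, out of site 1, and the last move, to site $L$, use Lemma 3. We take $b\le3$, $\delta=(2B)^{-p}$, failure probability $\varepsilon/4$ and $r=L$, so that no truncation occurs. These two moves cost $O(B^{8p}L/\varepsilon)$. The remaining $\varepsilon/4$ covers the approximation of Lemma 1. This proves Theorem 1(c).

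## VI. Relation to a Classical Random Walk

For uniformly random sites, the random-walk picture of Ref. [6] can be made exact, including the back-action of no-click events. Related reductions appear in Ref. [16]. Averaging Eq. (2) over the site and removing clicks at the target gives

$$\rho\mapsto\Big(1-\frac2L\Big)\rho+\frac2L\Big[\sum_xP_x\rho P_x-\frac12P_L\rho P_L\Big].$$

Hence $T$ has the same law as in the following process. In each step, with probability $2/L$, the position is measured completely. If the result is $L$, the run stops with probability $1/2$.

The successive positions form a Markov chain with symmetric transition probabilities

$$\kappa(x,y)=\mathbb E_t\,|\langle y|e^{-iHt}|x\rangle|^2\le Q(x,y),$$

where $t$ is the time between two complete measurements. Regard the $\kappa(x,y)$ as conductances, and let $\mathsf R$ be the effective resistance between sites 1 and $L$. We use two standard facts [17]. The mean commute time between two sites is $L$ times their effective resistance, and the mean return time to a site is $L$.

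The disorder distribution is reflection symmetric, so the averaged hitting time from 1 to $L$ is $L\langle\mathsf R\rangle_{\rm d}/2$. On average one further return to $L$ is needed before stopping. Each move of the chain takes $L/2$ steps on average, and Wald's identity gives

$$\langle T\rangle=\frac{L^2}{4}\big(\langle\mathsf R\rangle_{\rm d}+2\big).\tag{11}$$

For the lower bound, consider the Dirichlet form

$$\mathcal E(F)=\tfrac12\sum_{x,y}\kappa(x,y)\,[F(x)-F(y)]^2 .$$

The test function $F(x)=x$ gives $\mathsf R\ge(L-1)^2/\mathcal E(F)$, and Eq. (3) gives $\langle\mathcal E(F)\rangle_{\rm d}\le CL$. By Jensen's inequality, $\langle\mathsf R\rangle_{\rm d}\ge cL$. Thus $\langle T\rangle\ge cL^3$.

For exponential waiting times of mean $\Delta t$, the time $t$ is exponential with mean $s=L\Delta t/2\ge1$. In this case

$$\mathcal E(F)=\sum_{\alpha,\beta}|\langle\phi_\alpha|F|\phi_\beta\rangle|^2\,\frac{s^2(E_\alpha-E_\beta)^2}{1+s^2(E_\alpha-E_\beta)^2}.$$

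This increases with $s$, so it suffices to bound the resistances at $s=1$. Put $\tau_x=1/\|H^2|x\rangle\|\le1$. Taylor's formula gives $|\langle x+1|e^{-iHt}|x\rangle|\ge t/2$ for $t\le\tau_x$. At $s=1$ we therefore have $\kappa(x,x+1)\ge\tau_x^3/(12e)$. Every effective resistance is then at most

$$\Gamma=12e\sum_{x<L}\|H^2|x\rangle\|^3,\qquad\Gamma\le CB^6L,\qquad\langle\Gamma\rangle_{\rm d}\le CL.\tag{12}$$

From any initial state it follows that

$$\langle T\rangle_{\rm o}\le\tfrac L2\,(1+L\Gamma+L)\le L^2\Gamma\le CB^6L^3 .\tag{13}$$

The disorder average of $L^2\Gamma$ is at most $CL^3$. This completes the proof of Theorem 2(a).

## VII. Discussion and Conclusions

Measurement-induced transport without feedback can be much faster than diffusion. At every disorder strength, the optimal mean number of measurements for crossing an Anderson chain is $L^{2+o(1)}$. This improves on the random protocol of Ref. [6] by a factor $L^{1-o(1)}$, and no blind protocol has a smaller exponent.

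The gain requires both coherence and a known starting point. Randomizing the timing restores the cubic law up to logarithms, however the sites are chosen. If the initial site is unknown, uniformly random sites with exponential waiting times are already optimal up to a constant.

Several questions remain open. We have not determined whether the factor $L^{o(1)}$ in the mean can be removed. The cubic upper bound for random sites is proved here for exponential waiting times, whereas the lower bound also covers a fixed interval. We also do not know whether the exponent 2 can be reached in polynomial physical time, or without knowledge of the potential.

## Appendix: The Localization Bound

We follow the Kunz–Souillard argument [12], keeping the estimates uniform in energy. Let $\nu$ be the density of $V_x$, and fix $x<y$ with $n=y-x$.

For $j\ne x$ set $s_j=\phi_\alpha(j')/\phi_\alpha(j)$, where $j'$ is the neighbor of $j$ towards $x$. Writing $j''$ for the other neighbor, we have

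$$V_j=E-s_j-1/s_{j''},\qquad V_x=E-1/s_{x-1}-1/s_{x+1},$$

with terms beyond the ends of the chain omitted. The change of variables $(V,\alpha)\mapsto(E,s)$ is bijective up to null sets and satisfies $\phi_\alpha(x)^2\,dV=dE\prod_jds_j$ [12]. This algebraic identity does not involve $\nu$. It gives

$$\Big\langle\sum_{|E_\alpha|\le E_0}|\phi_\alpha(x)\phi_\alpha(y)|\Big\rangle_{\rm d}=\int_{-E_0}^{E_0}\!dE\int\prod_{j\neq x}ds_j\,\frac{\prod_j\nu(V_j)}{|s_{x+1}\cdots s_y|}.$$

Define operators on $L^2(\mathbb R)$ by

$$(Jg)(t)=|t|^{-1}g(1/t),\qquad(\mathcal C_Eg)(s)=\int\nu(E-s-t)\,g(t)\,dt .$$

The operator $J$ is a self-adjoint unitary. Integrating inwards from both ends turns the inner integral into $\langle g_1,J(\mathcal C_EJ)^{n-1}g_2\rangle$. Here $g_1$ and $g_2$ are probability densities bounded by $\|\nu\|_\infty$, so $\|g_i\|_2^2\le\|\nu\|_\infty$.

The operator $\mathcal C_E$ is the product of the convolution $\mathcal C$ with $\nu$ and a reflection that commutes with $\mathcal C$. Hence $\|\mathcal C_EJ\mathcal C_E\|=\|\mathcal CJ\mathcal C\|=:q$ for every $E$.

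We claim that $q<1$. Otherwise there would be functions $g$ with norms tending to one such that both $g$ and $Jg$ concentrate at zero frequency. Both would then have vanishing $L^2$ mass on $[-1,1]$. This is impossible, because $J$ exchanges that interval with its complement.

Energies $|E_\alpha|\le E_0$ therefore contribute at most $CE_0q^{n/2}$ to $\langle Q(x,y)\rangle_{\rm d}$. The remaining energies contribute at most

$$E_0^{-2}\,\big\langle\|H|x\rangle\|\,\|H|y\rangle\|\big\rangle_{\rm d}\le CE_0^{-2}.$$

Choosing $E_0=q^{-n/6}$ proves Eq. (3).
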